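\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\title[Codes of dimension nine and distance $30$ modulo $32$]{The shortest binary linear codes of dimension nine and minimum distance $30$ modulo $32$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the minimum length $n_2(9,d)$ of a binary linear code of dimension nine for every $d\equiv29,30\pmod{32}$. The first two values, $d=29$ and $30$, were recently found by Tang and Fan. We prove that there are no $[129,9,\geqslant62]$, $[192,9,\geqslant94]$ or $[574,9,\geqslant286]$ codes. This gives $n_2(9,62)=130$, $n_2(9,94)=193$ and $n_2(9,286)=575$, and in particular $d_2(128,9)=60$. We also exclude $[97,9,\geqslant46]$ and $[118,10,\geqslant56]$ codes. The main tool is the nonnegativity of the pair and triple correlations of the rounded excess weight of a codeword. Combined with Gauss sums and parity conditions on affine subspaces, it shows that a hypothetical code can be lengthened by three coordinates to a code that does not exist. Published results on codes of dimensions eight and nine are used, but no new computer search.
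\end{abstract}
\maketitle

\section{Introduction}

All codes in this paper are binary and linear. An $[n,k,\geqslant d]$ \emph{code} is a $k$-dimensional subspace of $\F_2^n$ whose nonzero words have weight at least $d$. It is \emph{even} when every weight is even. Let $n_2(k,d)$ be the least $n$ for which such a code exists, and $d_2(n,k)$ the greatest $d$. The \emph{Griesmer bound} states that
\[
 n_2(k,d)\geqslant g_2(k,d):=\sum_{i=0}^{k-1}\lceil d/2^i\rceil .
\]

The function $n_2(k,\cdot)$ is known for $k\leqslant8$~\cite{BJV00}. For $k=9$, individual values were obtained in~\cite{DGS99,BGV00}. Kurz classified the $[46,9,20]$ codes and excluded the parameters $[85,9,40]$ and $[93,9,44]$~\cite{Kurz21,Kurz26}. Most recently, Tang and Fan~\cite{TF26} proved that there is no $[66,9,\geqslant30]$ code, so that $n_2(9,29)=66$ and $n_2(9,30)=67$. We extend their result to the two full residue classes modulo $32$.

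\begin{theorem}\label{thm:main}
For every positive integer $d\equiv30\pmod{32}$,
\[
 n_2(9,d)=n_2(9,d-1)+1=g_2(9,d)+
 \begin{cases}
 4&\text{if }d=30,\ 62,\\
 3&\text{if }d=94,\\
 1&\text{if }d=126,\ 158,\ 286,\\
 0&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

The case $d=30$ is quoted from~\cite{TF26}. The cases $d=126,158$ follow from~\cite{DGS99}, and the last line is classical. Our contribution is the cases $d=62,94,286$. Their lower bounds come from the following theorem, for none of whose four cases we know an earlier proof.

\begin{theorem}\label{thm:non}
There is no $[n,9,\geqslant d]$ code with
\[
 (n,d)=(97,46),\quad(129,62),\quad(192,94),\quad\text{or}\quad(574,286).
\]
\end{theorem}

For even $d$, deleting a coordinate and then adding a parity check turns any $[n,k,\geqslant d]$ code into an even one. The same two operations give $n_2(k,d-1)=n_2(k,d)-1$. Thus it suffices to treat even codes, and Theorem~\ref{thm:main} yields
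\[
 d_2(128,9)=60,\qquad d_2(129,9)=61,\qquad d_2(191,9)=92,\qquad d_2(192,9)=93.
\]
We also show that the $[118,10,56]$ code left undecided in~\cite{Kurz21} does not exist (Proposition~\ref{prop:ten}).

We do not determine $n_2(9,d)$ for all $d$. In particular, our arguments do not decide the parameters $[78,9,36]$, $[117,9,56]$, $[122,9,58]$ or $[125,9,60]$.

\subsection*{Proof outline}
Let $w(x)$ be the weight of the codeword with message $x\in\F_2^9$, and put $f(x):=\lfloor(w(x)-d)/4\rfloor$ for $x\ne0$. The Fourier transform of $f$ is given by the coordinates of the code and the Gauss sums of the quadratic form $w/2\bmod2$. Since $f\geqslant0$, the sums $\sum_xf(x)f(x+u)$ and $\sum_{x,y}f(x)f(y)f(x+y)$ are nonnegative, and we evaluate both (Section~\ref{sec:corr}). For $d=94$, this alone forces the form to have rank at most two. For $d=46$ and $62$ we also need parity conditions on affine subspaces of dimensions four and six (Sections~\ref{sec:affine} and~\ref{sec:elliptic}). For $d=286$ we use the divisibility of three residual codes instead (Section~\ref{sec:last}). Once the rank is at most two, there is an $[n+3,9,\geqslant d+2]$ code, which Lemma~\ref{lem:hull} rules out.

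The use of quadratic and higher-degree Boolean functions to restrict weights goes back to Brouwer~\cite{Brouwer93} and Simonis~\cite{Simonis94}. From Tang and Fan we take the Gauss-sum setup, the function $f$, and the four-dimensional parity condition. They use the pair correlation at one radical vector, in the proof of~\cite[Lemma~3.1]{TF26}. Positivity of the triple correlation is a Krein-type condition; related inequalities are used for the second eigenvalue of dense graphs in~\cite{RST23}. Reading $f$ as a multiset of points is the projective duality described in~\cite{DS98}.

\section{Known results and Gauss sums}\label{sec:known}

We need the following lower bounds from the determination of $n_2(8,d)$ in~\cite{BJV00}, some of which were proved by computer:
\begin{equation}\label{eq:eight}
\begin{array}{c|ccccccccccccc}
 d&18&20&22&26&28&30&32&38&40&42&44&46&48\\ \hline
 n_2(8,d)\geqslant&42&45&48&58&61&65&68&81&84&89&92&96&99
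\end{array}
\end{equation}
From~\cite{DGS99} we use, only in Section~\ref{sec:last},
\begin{equation}\label{eq:nine}
 n_2(9,64)=133,\qquad n_2(9,124)=252,\qquad n_2(9,158)=319.
\end{equation}
\emph{Ward's theorem}~\cite[Theorem~1]{Ward98} says that if $2^e$ divides $d$, then $2^e$ divides every weight of a $[g_2(k,d),k,d]$ code.

Suppose that an $[n,k,\geqslant d]$ code has a word of weight $w$, where $0<w<2d$. Deleting the support of that word leaves the \emph{residual code}, with parameters $[n-w,k-1,\geqslant d-\lfloor w/2\rfloor]$. Hence
\begin{equation}\label{eq:res}
 n-w\geqslant n_2(k-1,d-\lfloor w/2\rfloor).
\end{equation}
Finally, a nonzero Boolean polynomial of degree at most two in $j$ variables has at least $2^{j-2}$ ones. If $j=9$ and it has fewer than $192$ ones, its support is an affine seven-space~\cite[Chapters~13 and~15]{MS77}.

Put $V:=\F_2^9$. We describe a code of dimension nine by its coordinate functionals $\ell_1,\dots,\ell_n\in V^*$. Let $m(\ell)$ be the number of $i$ with $\ell_i=\ell$, and let $w(x)$ be the number of $i$ with $\ell_i(x)=1$. Write
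\[
 \chi_\ell(x):=(-1)^{\ell(x)},\qquad \widehat F(\ell):=\sum_xF(x)\chi_\ell(x),\qquad
 \lambda(x):=n-2w(x)=\sum_\ell m(\ell)\chi_\ell(x).
\]
A \emph{line} of the code is a set of three nonzero coordinate functionals with sum zero. Deleting a line lowers each weight by $0$ or $2$.

For an even code, $q:=w/2\bmod2$ is a quadratic form on $V$. Its polar form is the alternating form $B(x,y):=\sum_i\ell_i(x)\ell_i(y)$. Let $R$ be the radical of $B$. Then $r:=\dim R$ is odd and $B$ has rank $9-r$. Set
\[
 s:=(-1)^q,\qquad \gamma:=\widehat s/256,\qquad \gamma_0:=\gamma(0),\qquad \theta:=2^{(r-7)/2},\qquad
 \mathcal A:=\{\ell:\ell|_R=q|_R\}.
\]
Squaring $\widehat s$ gives $\widehat s(\ell)^2=512\sum_{z\in R}s(z)\chi_\ell(z)$. So $\gamma=\pm\theta$ on $\mathcal A$ and $\gamma=0$ elsewhere. In particular, $\gamma_0\ne0$ exactly when $q|_R=0$. By Fourier inversion and Parseval's identity,
\begin{equation}\label{eq:gamma}
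 \sum_\ell\gamma(\ell)\chi_\ell(x)=2s(x),\qquad \sum\gamma=2,\qquad \sum\gamma^2=4,\qquad \sum\gamma^3=2\theta^2.
\end{equation}

\begin{lemma}\label{lem:extend}
If an even $[n,9,\geqslant d]$ code with $d\equiv2\pmod4$ has $r\geqslant7$, then an $[n+3,9,\geqslant d+2]$ code exists.
\end{lemma}
\begin{proof}
As $B$ has rank at most two, it vanishes on some hyperplane, and $q$ is linear there. Thus $q$ vanishes on a subspace $H$ of codimension two. Nonzero words of $H$ have weight at least $d+2$. Append the three nonzero functionals vanishing on $H$. This adds $2$ to the weight of every word outside $H$.
\end{proof}

\section{Correlation identities}\label{sec:corr}

Let $\mu\colon V^*\to\mathbb R$ and $t\in\mathbb R$. Put $\mu_0:=\mu(0)$ and $\rho:=(\sum\mu-t)/512$, and define
\[
 f(0):=0,\qquad f(x):=\frac18\Bigl(t-\sum_\ell\mu(\ell)\chi_\ell(x)\Bigr)\quad(x\ne0).
\]
We write
\[
 M_j:=\sum_xf(x)^j,\qquad \Gamma(u):=\sum_xf(x)f(x+u),\qquad T:=\sum_uf(u)\Gamma(u).
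\]
In every application $f$ is nonnegative, and therefore so are $\Gamma$ and $T$. Let $\delta$ denote the indicator of zero, and put $\Psi(y):=y(y-1)(y+1-3\rho)$.

\begin{proposition}\label{prop:corr}
For $u\ne0$ we have
\begin{align}
 \widehat f&=64(t\delta+\rho-\mu),\qquad M_1=64(t+\rho-\mu_0),\label{eq:fhat}\\
 M_2&=8\Bigl(t^2-2t\mu_0+\sum\mu^2\Bigr)-(64\rho)^2,\label{eq:M2}\\
 \Gamma(u)&=8\Bigl(t^2+t-2t\mu_0+\sum_\ell\mu(\ell)(\mu(\ell)-1)\chi_\ell(u)\Bigr)-64(1-2\rho)f(u),\label{eq:pair}\\
 T/512&=\Phi-3t\mu_0(t+2\rho-\mu_0)-\sum_\ell\Psi(\mu(\ell)),\label{eq:triple}
\end{align}
where $\Phi:=t^3+3t^2\rho-(1-3\rho)t-512\rho(1-\rho)(1-2\rho)$.
\end{proposition}
\begin{proof}
The function $f-64\rho\delta$ equals $(t-\sum\mu(\ell)\chi_\ell)/8$ on all of $V$, so its transform is $64(t\delta-\mu)$. This gives~\eqref{eq:fhat}, and Parseval's identity gives~\eqref{eq:M2}. Next,
\[
 \Gamma(u)=\frac1{512}\sum_\ell\widehat f(\ell)^2\chi_\ell(u)
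 =8\Bigl(t^2+2t(\rho-\mu_0)+\sum_\ell(\mu(\ell)-\rho)^2\chi_\ell(u)\Bigr).
\]
Substituting $(\mu-\rho)^2=\mu(\mu-1)+(1-2\rho)\mu+\rho^2$ and $\sum\mu(\ell)\chi_\ell(u)=t-8f(u)$ proves~\eqref{eq:pair}. Finally, $T=\frac1{512}\sum\widehat f^{\,3}$, so
\[
 T/512=t^3+3t^2(\rho-\mu_0)+3t(\rho-\mu_0)^2-\sum(\mu-\rho)^3.
\]
Now use $(\mu-\rho)^3=\Psi(\mu)+(1-3\rho+3\rho^2)\mu-\rho^3$ and $\sum\mu=512\rho+t$.
\end{proof}

We first apply this to the codes that Lemma~\ref{lem:extend} would produce. No novelty is claimed for the next lemma; its second case is in~\cite{DGS99}.

\begin{lemma}\label{lem:hull}
There is no $[n,9,\geqslant d]$ code with $(n,d)=(100,48)$, $(132,64)$, $(195,96)$ or $(577,288)$.
\end{lemma}
\begin{proof}
Replace any zero coordinate by a nonzero one. Take $\mu=m$ and $t=n-2d$, so that $\rho=d/256$ and $f(x)=(w(x)-d)/4$ for $x\ne0$. Let $P:=\sum_\ell\binom{m(\ell)}2$. Then $\sum m^2=n+2P$ and $\sum\Psi(m)\geqslant6(1-\rho)P$.

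For $(132,64)$ we have $\Phi=27$, so $T\geqslant0$ gives $P\leqslant6$. Hence $M_2=928+16P<4\cdot272=4M_1$, and some word has weight between $65$ and $79$. For $(195,96)$ we have $\Phi=15/2$ and $P\leqslant2$. Hence $M_2=1056+16P<\frac{21}4\cdot216=\frac{21}4M_1$, and some word has weight between $97$ and $116$. Each of these weights contradicts~\eqref{eq:res} and~\eqref{eq:eight}.

For $(100,48)$, shortening on a repeated coordinate would give a $[98,8,\geqslant48]$ code, so $P=0$. Then $\Gamma(u)=160-40f(u)$, which forces $f\leqslant4$. The weights $53,\dots,63$ are excluded by~\eqref{eq:res} and~\eqref{eq:eight}. Thus $f$ takes only the values $0$ and $4$ outside $X:=\{x:0<f(x)\leqslant1\}$. Since $\sum f(4-f)=4\cdot268-784=288$, the set $X$ is nonempty and $\sum_Xf\leqslant96$. Take $u\in X$. If $f(x)=4$, then $\Gamma(x)=0$, and so $f(x+u)=0$. Hence only pairs in $X$ contribute to $\Gamma(u)$, giving $\Gamma(u)\leqslant96$. But $\Gamma(u)=160-40f(u)\geqslant120$.

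For $(577,288)$ the code meets the Griesmer bound, so $f/8$ is integer-valued by Ward's theorem. By~\eqref{eq:fhat}, its transform is $8\delta+9-8m$. Form a matrix in which each $x\in V$ occurs $f(x)/8$ times as a column. It has $17$ columns, and the word indexed by $\ell\ne0$ has weight $4+4m(\ell)$. It therefore generates a self-orthogonal $[17,9]$ code, which is impossible.
\end{proof}

From now until the proof of Theorem~\ref{thm:non} is complete, suppose that an even code with one of its four parameter pairs exists. Lemmas~\ref{lem:extend} and~\ref{lem:hull} give
\[
 r\in\{1,3,5\}.
\]
No coordinate is zero. Indeed, shortening gives $n_2(9,46)\geqslant97$; the residual of a minimum-weight word gives $n_2(9,62)\geqslant62+67$ and $n_2(9,94)\geqslant94+98$; and $g_2(9,286)=574$.

We now take
\[
 \mu:=m+\gamma,\qquad t:=n-2d-2,\qquad\text{so that}\qquad \mu_0=\gamma_0,\quad\rho=(d+2)/256.
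\]
For $x\ne0$, equation~\eqref{eq:gamma} and $d\equiv2\pmod4$ give
\[
 f(x)=\frac{t-\lambda(x)-2s(x)}8=\Bigl\lfloor\frac{w(x)-d}4\Bigr\rfloor,
\]
a nonnegative integer. Assign to the $i$th coordinate the \emph{cost}
\[
 \kappa_i:=3y_i(y_i+1-2\rho),\qquad y_i:=\gamma(\ell_i)+\lvert\{j<i:\ell_j=\ell_i\}\rvert.
\]
We have $\Psi(y+1)-\Psi(y)=3y(y+1-2\rho)$, and $\sum\Psi(\gamma)=2\theta^2-2-6\rho$ by~\eqref{eq:gamma}. So~\eqref{eq:triple} becomes
\begin{equation}\label{eq:cost}
 0\leqslant T/512=\Delta-\sum_i\kappa_i,\qquad
 \Delta:=\Phi+2+6\rho-2\theta^2-3t\gamma_0(t+2\rho-\gamma_0).
\end{equation}
The values of $\Delta$ are as follows, where the last three columns assume $\gamma_0=-\theta$:
\begin{equation}\label{eq:table}
\begin{array}{c|cc|c|ccc}
 d&t&\rho&\gamma_0\geqslant0&r=1&r=3&r=5\\ \hline
 46&3&3/16&<-119/8&-351/32&-219/32&33/16\\
 62&3&1/4&<-23/2&-477/64&-51/16&6\\
 94&2&3/8&<-13&-87/8&-69/8&-15/4
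\end{array}
\end{equation}
In these three cases a cost can be negative only if $y_i=\gamma(\ell_i)=-\theta$. It then equals $-3\theta(1-2\rho-\theta)$.

This disposes of $d=94$. If $r=1$, then $\sum\kappa_i\geqslant-192\cdot\frac3{64}=-9>\Delta$. If $r=3$ or $5$, then $\sum\kappa_i\geqslant0>\Delta$. Both contradict~\eqref{eq:cost}.

\section{Parity on affine subspaces}\label{sec:affine}

In this section and the next, $d\in\{46,62\}$, so $t=3$ and $d\equiv6\pmod8$. Let $h:=f\bmod2$. Then $h(x)=1$ exactly when $w(x)\equiv2$ or $4\pmod8$. Write $D_zh(x):=h(x+z)+h(x)$. We call an affine subspace \emph{nondegenerate} if $B$ is nondegenerate on its direction space. Part~(a) of the next lemma is from~\cite[Lemma~4.1]{TF26}; the proof below also covers dimension six.

\begin{lemma}\label{lem:parity}
\textup{(a)} The function $h$ is not identically zero, and $D_zh$ has degree at most two for $z\in R$.

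\textup{(b)} If $r=1$, then at least $18$ words have weight congruent to $2$ modulo $8$.
\end{lemma}
\begin{proof}
Let $X$ be an affine $j$-space with direction basis $u_1,\dots,u_j$, and let $G$ be the $j\times n$ matrix $(\ell_i(u_a))$. For a set $I$ of $j$ coordinates, the number of $x\in X$ with $\ell_i(x)=1$ for all $i\in I$ is odd exactly when the minor $\det G_I$ is nonzero. By the Cauchy--Binet formula,
\[
 \sum_{x\in X}\binom{w(x)}j\equiv\sum_I\det G_I\equiv\sum_I(\det G_I)^2\equiv\det\bigl(B(u_a,u_b)\bigr)\pmod2.
\]
Thus this sum is odd exactly when $X$ is nondegenerate. Modulo $2$ we have $h=\binom w4+q$, and the indicator of $w\equiv2\pmod8$ is $\binom w6+q$. Also, $q$ sums to zero on affine spaces of dimension at least three.

So $h$ has odd weight on precisely the nondegenerate affine four-spaces. Such spaces exist because $r\leqslant5$, and none of their direction spaces contains a nonzero $z\in R$. This proves~(a).

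Similarly, $K:=\{x:w(x)\equiv2\pmod8\}$ meets every nondegenerate affine six-space. If $r=1$, then $V$ is the disjoint union of two nondegenerate affine eight-spaces. In either of them, every affine hyperplane has rank six and so meets $K$. Hence the part of $K$ in that eight-space lies in no affine hyperplane, and has at least nine points.
\end{proof}

If $d=62$, the weights $66$ and $74$ are excluded by~\eqref{eq:res} and~\eqref{eq:eight}. Therefore
\begin{equation}\label{eq:five}
 d=62,\quad q(x)=1,\quad f(x)\text{ odd}\qquad\Longrightarrow\qquad f(x)\geqslant5.
\end{equation}
Put $Z:=\{i:\ell_i\in\mathcal A\}$, $\eta:=\sum_i\gamma(\ell_i)$ and $\lambda_Z:=\sum_{i\in Z}\chi_{\ell_i}$. Since $\sum sf=\frac12\sum\gamma\widehat f=32(3\gamma_0+2\rho-\eta-4)$, equation~\eqref{eq:fhat} gives
\begin{equation}\label{eq:halves}
 \sum_{q(x)=1}f(x)=160-80\gamma_0+16\eta,\qquad
 \sum_{q(x)=0}f(x)=32+64\rho+16\gamma_0-16\eta.
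\end{equation}
The coordinates in $Z$ vanish on the subspace $R_0:=\{z\in R:q(z)=0\}$, and $\lambda\leqslant1$ on $R_0\setminus\{0\}$. The average of $\lambda$ over $R_0$ is the number of coordinates vanishing there, so
\begin{equation}\label{eq:Z}
 \lvert Z\rvert\leqslant1+(2d+4)/\lvert R_0\rvert.
\end{equation}
If $q|_R=0$ and $u\notin R$, averaging over $u+R$ gives
\begin{equation}\label{eq:coset}
 \sigma(u):=\sum_{x\in u+R}f(x)=2^{r-3}\Bigl(3-\sum_{\ell\in\mathcal A}\mu(\ell)\chi_\ell(u)\Bigr)
 =2^{r-3}\bigl(3-2s(u)-\lambda_Z(u)\bigr).
\end{equation}

\begin{lemma}\label{lem:rank}
We have $r=5$ and $\gamma_0=-1/2$.
\end{lemma}
\begin{proof}
We compare $\sum\kappa_i$ with~\eqref{eq:table}.

Suppose $r=1$. For every $i$ we have $\kappa_i\geqslant3(\frac78-2\rho)\gamma(\ell_i)$. Thus $\sum\kappa_i\geqslant\frac98\eta$ for $d=62$, and $\sum\kappa_i\geqslant\frac32\eta$ for $d=46$. The $18$ words of Lemma~\ref{lem:parity}(b) have $q=1$ and odd $f$. If $d=62$, then~\eqref{eq:five} and~\eqref{eq:halves} give $160-80\gamma_0+16\eta\geqslant90$. Hence $\eta\geqslant-5$ and $\sum\kappa_i\geqslant-45/8>\Delta$. If $d=46$ and $\gamma_0\geqslant0$, then $160+16\eta\geqslant18$, so $\sum\kappa_i\geqslant-213/16>\Delta$. If $d=46$ and $\gamma_0<0$, then $\lvert Z\rvert\leqslant49$ by~\eqref{eq:Z}, so $\sum\kappa_i\geqslant-147/16>\Delta$. All three contradict~\eqref{eq:cost}.

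Suppose $r=5$ and $\gamma_0\geqslant0$. For $d=62$ all costs are nonnegative. For $d=46$ they are at least $-3/16$, and $\lvert Z\rvert\leqslant7$. Again $\sum\kappa_i>\Delta$.

Suppose $r=3$. For $d=46$ each cost is at least $-9/32$. Here $\lvert Z\rvert\leqslant25$, and $\lvert Z\rvert\leqslant13$ when $\gamma_0<0$, so $\sum\kappa_i>\Delta$. For $d=62$ each cost is at least $-3/16$ and $\lvert Z\rvert\leqslant33$, which excludes $\gamma_0\geqslant0$.

There remains $r=3$, $d=62$, $\gamma_0=-1/4$. Now $\lvert Z\rvert\leqslant17$ and $\Delta=-17\cdot\frac3{16}$, so equality holds in~\eqref{eq:cost}. Thus $T=0$, the coordinates are distinct, $\lvert Z\rvert=17$, and $\gamma(\ell_i)=-1/4$ for $i\in Z$. The first sum in~\eqref{eq:halves} is $112$, so some coset of $R$ with $q=1$ meets the support of $f$. We have $\mu(\mu-1)=\gamma^2-\gamma+2m\gamma$, and $\sum\gamma(\ell)^2\chi_\ell$ vanishes outside $R$. On the chosen coset, \eqref{eq:pair} and~\eqref{eq:coset} therefore give
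\[
 \Gamma(u)=124-4\lambda_Z(u)-32f(u)=104+4\sigma(u)-32f(u),\qquad 0<\sigma(u)\leqslant22.
\]
As $T=0$, we have $8f(u)=26+\sigma(u)$ whenever $f(u)>0$. So all positive values of $f$ on the coset are equal, and their common value is $4$, $5$ or $6$. This value divides $\sigma(u)$, hence also $26$, a contradiction.
\end{proof}

\section{The elliptic case}\label{sec:elliptic}

By Lemma~\ref{lem:rank}, $q$ induces an elliptic form on the four-space $V/R$. Identify $V/R$ with the even-weight subspace of $\F_2^5$, with $q$ equal to half the weight. The ten vectors of weight two are \emph{nonsingular} ($q=1$). The other six vectors are \emph{singular}, and no four of them sum to zero. The set $\mathcal A=(V/R)^*$ consists of $0$, the five coordinate functions $e_j$, and the ten sums $e_j+e_k$. Direct evaluation gives $\gamma=-1/2$ on the first six of these and $\gamma=1/2$ on the last ten.

For $d=62$ we have $\lvert Z\rvert\leqslant5$ and $\sum\kappa_i\leqslant6$. The costs at $y_i=-\frac12,0,\frac12,1,\frac32,2$ are $0,0,\frac32,\frac92,9,15$. For $d=46$ we have $\lvert Z\rvert\leqslant4$, and each negative cost is $-3/16$. So the positive costs add up to at most $45/16$, while the costs at $y_i=\frac12$ and $1$ are $\frac{27}{16}$ and $\frac{39}8$.

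In both cases it follows that $\mu$ takes only the values $-\frac12,\frac12,\frac32$ on $\mathcal A$. Put
\[
 Y_-:=\{\ell\in\mathcal A:\mu(\ell)=-\tfrac12\},\qquad Y_+:=\{\ell\in\mathcal A:\mu(\ell)=\tfrac32\},\qquad Y:=Y_-\cup Y_+,
\]
\[
 \alpha:=\sum_{\ell\in Y_-}\chi_\ell,\qquad\beta:=\sum_{\ell\in Y_+}\chi_\ell,\qquad
 b:=\sum_{\ell\notin\mathcal A}m(\ell)(m(\ell)-1)\chi_\ell.
\]
The costs show that $b\leqslant2$ for $d=62$, and that $b=0$ and $\lvert Y_+\rvert\leqslant1$ for $d=46$. Since $Y_-\subseteq\{0,e_1,\dots,e_5\}$, we have $\alpha\leqslant4$ on nonsingular cosets and $\alpha\leqslant2$ on singular cosets other than $R$. On $\mathcal A$ we have $\mu(\mu-1)=\mathbf 1_Y-\frac14$. Hence~\eqref{eq:pair} and~\eqref{eq:coset} give, for $u\notin R$,
\begin{equation}\label{eq:ell}
 \Gamma(u)=120+8(\alpha+\beta+b)(u)-64(1-2\rho)f(u),\qquad \sigma(u)=12+4\alpha(u)-4\beta(u).
\end{equation}

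\begin{lemma}
The case $d=46$ is impossible.
\end{lemma}
\begin{proof}
For nonzero $u\in R$ we have $\Gamma(u)=88+8\lvert Y\rvert-40f(u)$ with $\lvert Y\rvert\leqslant7$, so $f(u)\leqslant3$. Outside $R$, equation~\eqref{eq:ell} gives $f(u)\leqslant4$, with equality only if $\alpha(u)=4$ and $\beta(u)=1$. In that event $Y_-$ consists of the four members of $\{0,e_1,\dots,e_5\}$ vanishing at $u$. This determines the coset $u+R$, and $\sigma(u)=24$. So at most six words have $f=4$, and if there is one, then $\lvert Y\rvert=5$.

On the other hand, $M_1=236$ and $M_2=712+8\lvert Y\rvert$, so $\sum f(f-3)=4+8\lvert Y\rvert>0$. Thus some word has $f=4$, and we obtain $44\leqslant6\cdot4$, a contradiction.
\end{proof}

\begin{lemma}
The case $d=62$ is impossible.
\end{lemma}
\begin{proof}
Suppose that a nonsingular coset contains a word $u$ with $h(u)=1$. Then $f(u)\geqslant5$ by~\eqref{eq:five}. From~\eqref{eq:ell}, $b\leqslant2$ and $\alpha\leqslant4$ we get
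\begin{equation}\label{eq:bad}
 \alpha(u)+\beta(u)\geqslant3,\qquad \sigma(u)\leqslant8\alpha(u)\leqslant32.
\end{equation}
Summed over the ten nonsingular vectors of $V/R$, the character $\chi_\ell$ gives $10$ for $\ell=0$, gives $2$ for $\ell=e_j$, and gives $-2$ otherwise. So $\alpha+\beta$ has sum at most $20$ over these vectors. By~\eqref{eq:bad}, $h$ therefore vanishes on some nonsingular coset.

For $z_1,z_2,z_3\in R$, the function $D_{z_1}D_{z_2}D_{z_3}h$ is constant by Lemma~\ref{lem:parity}(a). It is zero on the coset just found, hence everywhere. So $h$ has degree at most two on each coset of $R$, and has either no ones or at least eight there. Eight ones on a nonsingular coset would give $\sigma\geqslant40$, against~\eqref{eq:bad}. Thus $h$ vanishes wherever $q=1$.

If $h$ is invariant under translation by $R$, then it equals $1$ on a whole singular coset, because $h\ne0$. This coset is not $R$, since $h(0)=0$. There $\sigma\geqslant32$, whereas~\eqref{eq:coset} gives $\sigma\leqslant4(1+\lvert Z\rvert)\leqslant24$.

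Hence $D_zh\ne0$ for some $z\in R$. This function has degree at most two and is supported on singular cosets. Its support is not an affine seven-space, since the image of such a space in $V/R$ contains four vectors with sum zero. So $D_zh$ has at least $192$ ones, and $h$ has at least $96$. But~\eqref{eq:halves} and $\eta\geqslant-5/2$ give $\sum_{q(x)=0}f(x)=40-16\eta\leqslant80$, a contradiction.
\end{proof}

\section{The Griesmer case and the constructions}\label{sec:last}

\begin{proof}[End of the proof of Theorem~\ref{thm:non}]
It remains to treat $(n,d)=(574,286)$. Here $t=0$ and $M_1=72-64\gamma_0$. Let $N:=\{u\notin R:q(u)=1\}$. If $q|_R=0$, then $\lvert N\rvert=256-128\gamma_0$. Otherwise $\gamma_0=0$ and $\lvert N\rvert\geqslant240$. As $\gamma_0\geqslant-1/2$, we have $M_1<\lvert N\rvert/3$ in both cases. So fewer than a third of the words in $N$ have weight greater than $286$.

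For $u\in N$, the number of $v$ with $q(v)=q(u+v)=1$ is
\[
 \frac14\sum_v(1-s(v))(1-s(u+v))=128(1-\gamma_0)>0.
\]
Such $v$ satisfy $B(u,v)=1$, so $v$ and $u+v$ lie in $N$. Thus every element of $N$ lies in the same positive number of triples $\{u,v,u+v\}\subseteq N$. By averaging, one such triple consists of three words of weight $286$.

Let $z$ be any of these three words. Its residual code, extended by a parity check, is a $[289,8,\geqslant144]$ code, and $g_2(8,144)=289$. By Ward's theorem this code is self-orthogonal. The parity check of the word coming from $x$ is $B(x,z)$. Hence, for all $x,y\in V$,
\[
 B(x,y)+\sum_i\ell_i(z)\ell_i(x)\ell_i(y)+B(x,z)B(y,z)=0.
\]
Add these identities for $z=u,v,u+v$. The middle terms cancel, leaving
\[
 B(x,y)=B(x,u)B(y,v)+B(x,v)B(y,u).
\]
So $B$ has rank at most two, contrary to $r\leqslant5$.
\end{proof}

To obtain a $[130,9,62]$ code from~\eqref{eq:nine}, we need a line to delete.

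\begin{lemma}\label{lem:line}
Every $[133,9,\geqslant64]$ code contains a line.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hull} no coordinate is zero. Suppose there is no line. Use Proposition~\ref{prop:corr} with $\mu=m$ and $t=5$, and put $P:=\sum\binom{m(\ell)}2$. Then $f=(5-\lambda)/8+16\delta$. The absence of lines gives $\sum\lambda^3=0$, and $\widehat{\lambda^2}(\ell)=0$ whenever $m(\ell)>0$. Therefore
\[
 M_1=336,\qquad M_2=1008+16P,\qquad M_3=6216+30P,
\]
and $\widehat{f^2}(\ell)=-80m(\ell)-256$ whenever $m(\ell)>0$. Since $\widehat f=320\delta+16-64m$,
\[
 0\leqslant\sum_{x,y}f(x)^2f(y)^2f(x+y)=\frac58M_2^2+16M_4-\frac18\sum_\ell m(\ell)(80m(\ell)+256)^2.
\]
The inequality $m(80m+256)^2\geqslant336^2m+120320\binom m2$ now gives
\[
 M_4\geqslant77616-320P-10P^2.
\]
By~\eqref{eq:pair} we have $f\leqslant(15+P)/2$. Summing $f(f-3)^2\bigl((15+P)/2-f\bigr)\geqslant0$ gives
\[
 M_4\leqslant52164+1137P-33P^2.
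\]
Hence $23P^2-1457P+25452\leqslant0$. This is impossible, because the discriminant is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d=30,62,94,126,158,286$, the values of $g_2(9,d)$ are $63$, $126$, $190$, $253$, $318$, $574$. The case $d=30$ is in~\cite{TF26}, and $d=158$ is in~\eqref{eq:nine}. For $d=126$, puncturing and~\eqref{eq:nine} give $n_2(9,126)\geqslant254$. This is attained by puncturing the $[256,9,128]$ Reed--Muller code twice.

For $d=62,94,286$ the lower bounds are in Theorem~\ref{thm:non}, and we need matching codes. Deleting a line from a $[133,9,64]$ code gives a $[130,9,\geqslant62]$ code. Denniston~\cite{Denniston69} constructed a set of $28$ points in $\mathrm{PG}(2,8)$ meeting each projective line in $0$ or $4$ points. Concatenating the corresponding code with the $[7,3,4]$ simplex code gives a $[196,9,96]$ code that contains lines, and hence a $[193,9,\geqslant94]$ code. Juxtaposing a $[319,9,158]$ code and a $[256,9,128]$ code gives a $[575,9,\geqslant286]$ code.

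For every other $d$ we use the construction of Solomon and Stiffler~\cite{SS65}. Write $d+2=256j-\sum_{e\in U}2^{e-1}$ with $U\subseteq\{6,7,8\}$. The six values above are exactly those with $j<\lvert U\rvert$ or $(j,U)=(1,\{8\})$. Otherwise, take $j$ copies of every nonzero functional. For each $e\in U$, remove one copy of each nonzero element of an $e$-dimensional subspace. This gives a $[g_2(9,d+2),9,\geqslant d+2]$ code. The functionals that disappear entirely lie in a subspace of dimension at most seven, so a line remains. Deleting it gives a code of length $g_2(9,d+2)-3=g_2(9,d)$ and minimum distance at least $d$.
\end{proof}

\section{An exclusion in dimension ten}\label{sec:ten}

We use two results of Kurz. First, there is a unique $[46,9,20]$ code, and it contains exactly one line~\cite[Theorem~3.3 and the remark before it]{Kurz21}; the proof is computer-assisted. Second, an even $[118,10,56]$ code has distinct nonzero coordinates and weight enumerator
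\[
 1+719z^{56}+218z^{64}+85z^{72}+z^{80}\qquad\text{or}\qquad1+720z^{56}+215z^{64}+88z^{72}
\]
\cite[Proposition~3.11]{Kurz21}.

\begin{proposition}\label{prop:ten}
There is no $[118,10,\geqslant56]$ code. Hence $n_2(10,55)\geqslant118$ and $n_2(10,56)\geqslant119$.
\end{proposition}
\begin{proof}
Suppose an even such code exists. Its minimum distance is $56$ by the Griesmer bound. Define $\lambda$ and lines as before, now on $\F_2^{10}$. The number of lines is $\sum\lambda^3/(6\cdot1024)$, which is $2$ for the first enumerator and $6$ for the second. The residual code of a word of weight $72$ is the $[46,9,20]$ code. So exactly one line vanishes at each such word.

Fix a line $L$, and let $\nu_L$ be the number of other lines meeting it. Let $H$ be the eight-dimensional subspace on which $L$ vanishes. The other $115$ coordinates are nonzero on $H$, and exactly $\nu_L$ pairs of them agree on $H$. Thus $\lambda-3$ has mean $0$ and mean square $115+2\nu_L$ on $H$. For $\varphi:=(w-56)/8=(6-\lambda)/16$, this gives $\sum_H\varphi=48$ and $\sum_H\varphi^2=124+2\nu_L$. Since $\varphi(0)=-7$,
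\[
 \sum_{x\in H\setminus\{0\}}\binom{\varphi(x)}2=10+\nu_L.
\]
So $L$ vanishes at no more than $10+\nu_L$ words of weight $72$, with equality if there is no word of weight $80$.

For the first enumerator this gives $85\leqslant22$, which is false. For the second it gives $88=60+\sum_L\nu_L$, so exactly $14$ of the $15$ pairs of lines meet. Hence five of the lines meet pairwise, and they are coplanar or concurrent. Five lines of a Fano plane cover all its points, so in the coplanar case the code would have at least seven lines. In the concurrent case, the sixth line meets exactly four of the five and therefore avoids their common point. Having only three points, it then meets at most three of them, a contradiction.
\end{proof}

\end{document}
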